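\documentclass{amsart}
\usepackage{amssymb}

\title[Maximizers for orthonormal systems of waves]{Maximizers for the Strichartz inequality for orthonormal systems of waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine the best constant and all maximizers in the Strichartz inequality of Frank and Sabin for orthonormal systems of waves in two and three space dimensions. The constants are given by values of the Riemann zeta function, and every maximizer has infinite rank. We also prove a sharp estimate of null form type in every dimension $n\ge2$.
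\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $q=(n+1)/(n-1)$ and $D=\sqrt{-\Delta}$. To $f\in L^2(\R^n)$ we associate the wave $u_f=e^{itD}D^{-1/2}f$. Given an orthonormal system $(f_j)$ in $L^2(\R^n)$ and coefficients $\lambda_j\ge0$, we form the operator and the density
\[
\gamma=\sum_j\lambda_j\ip{\cdot,f_j}f_j,\qquad
\rho_\gamma=\sum_j\lambda_j|u_{f_j}|^2 .
\]
Frank and Sabin~\cite{FS} proved that
\begin{equation}\label{eq:main}
\|\rho_\gamma\|_{L^q(\R^{1+n})}\le W\Bigl(\sum_j\lambda_j^{m'}\Bigr)^{1/m'},
\qquad m'=\frac m{m-1},
\end{equation}
for $m=n+1$, and hence for all $m\ge n+1$. We write $W(n,m)$ for the least admissible $W$. A maximizer is a nonzero $\gamma$ for which the two sides, with this $W$, are finite and equal.

For $m=\infty$, inequality~\eqref{eq:main} reduces to the estimate of Strichartz~\cite{Str} for a single wave. Foschi~\cite{Fos} proved that $W(n,\infty)=(2\pi)^{-1/q}$ for $n=2,3$ and found the maximizers. Strichartz inequalities for orthonormal systems were introduced by Frank, Lewin, Lieb and Seiringer~\cite{FLLS} for the Schr\"odinger equation. Later work has mostly concerned the range of exponents; see~\cite{BLN} for waves and~\cite{GHT} for recent results on the Schr\"odinger equation. Frank~\cite[Section~3]{Fra} raises the problem of the best constants in the Schr\"odinger and Stein--Tomas cases, asking what role the one-particle and the semiclassical constants play. To our knowledge, $W(n,m)$ was not known for any $n$ and any finite $m$.

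We solve the problem for the Frank--Sabin inequality in dimensions two and three. Put $\nu=(n-1)/2$ and
\[
H=\tfrac12D^{1/2}(1+|x|^2)D^{1/2}.
\]
The eigenvalues of $H$ are $\ell+\nu$, $\ell=0,1,\dots$. Their multiplicities $d_\ell$ are the dimensions of the spaces of spherical harmonics on $\Sp^n$.

\begin{theorem}\label{thm:const}
For integers $m\ge3$ and $m\ge4$, respectively,
\[
W(2,m)=\frac{\bigl((1-2^{1-m})\zeta(m-1)\bigr)^{1/m}}{(2\pi)^{1/3}},\qquad
W(3,m)=\frac{\zeta(m-2)^{1/m}}{(2\pi)^{1/2}} .
\]
In both cases $\gamma=H^{1-m}$ is a maximizer. In particular, at the exponent of Frank and Sabin,
\[
W(2,3)=(\pi/16)^{1/3},\qquad W(3,4)=24^{-1/4}.
\]
\end{theorem}

The remaining maximizers come from the symmetries of the equation.

\begin{definition}
Let $\mL$ be the group of unitary operators on $L^2(\R^n)$ which act on waves by
\[
u(z)\mapsto\mu^{\nu}u(\mu Lz+z_0),\qquad z=(t,x),
\]
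where $\mu>0$, $z_0\in\R^{1+n}$ and $L$ is a proper orthochronous Lorentz transformation.
\end{definition}

\begin{theorem}\label{thm:max}
Let $n\in\{2,3\}$ and let $m\ge n+1$ be an integer. The maximizers for~\eqref{eq:main} are exactly the operators $c\,gH^{1-m}g^{-1}$ with $c>0$ and $g\in\mL$. In particular, no finite system is a maximizer.
\end{theorem}

The three-dimensional estimate belongs to a family that exists in every dimension. Let $|\Box|$ be the multiplier with symbol $\bigl|\tau^2-|\xi|^2\bigr|$, and set
\[
C_n=\Bigl(\frac2{(4\pi)^\nu\,\Gamma(\nu+1)}\Bigr)^{1/2},\qquad
Z=Z(n,m)=\sum_{\ell\ge0}d_\ell\Bigl(\frac\nu{\ell+\nu}\Bigr)^m .
\]
The series converges for $m>n$.

\begin{theorem}\label{thm:null}
Let $n\ge2$ and let $m>n$ be an even integer. For all orthonormal systems and all real coefficients,
\[
\bigl\||\Box|^{(3-n)/4}\rho_\gamma\bigr\|_{L^2(\R^{1+n})}
\le C_nZ^{1/m}\Bigl(\sum_j|\lambda_j|^{m'}\Bigr)^{1/m'},
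\]
with equality for $\gamma=H^{1-m}$.
\end{theorem}

For a single wave this is a bilinear estimate of the kind studied in~\cite{FK}; for its sharp form see Bez, Jeavons and Ozawa~\cite{BJO}.

We start from Foschi's idea. A product of waves is written as an integral over fibres of fixed total frequency, Lorentz invariance makes all the fibres alike, and the case of equality becomes a functional equation. For one wave, Cauchy--Schwarz on the fibres gives the best constant. For systems, we use the fibres to build a Hilbert space of operators whose norm is preserved by two operations. One replaces a Fourier kernel by its modulus. The other rotates the sphere in the Penrose compactification. Playing the two against each other forces a maximizer to be a multiple of $H^{-1}$.

Several other ideas are borrowed. The last step is modelled on the competing symmetries of Carlen and Loss~\cite{CL}, with the modulus in place of rearrangement. Selecting a maximizer by an auxiliary functional is a device from the theory of polarization~\cite{BT}. Passing to the modulus and then recovering the phase is familiar for one function~\cite{CS}. The Penrose transform was applied to sharp Strichartz estimates by Negro~\cite{Neg}. Lemma~\ref{lem:inv} is a form of the decomposition of Flato and Fronsdal~\cite{FF}.

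\begin{remark}
Our proofs need $m$ to be an integer, and Theorems~\ref{thm:const} and~\ref{thm:max} also need $q$ to be an integer. We do not determine $W(n,m)$ in the other cases, for which we propose the following.
\end{remark}

\begin{conjecture}
The operator $H^{1-m}$ is a maximizer for~\eqref{eq:main} for every $n\ge2$ and every real $m\ge n+1$.
\end{conjecture}

\section{Notation and preliminaries}

We use the Fourier transforms
\[
\hat f(\xi)=(2\pi)^{-n/2}\int_{\R^n}f(x)e^{-ix\cdot\xi}\,dx,\qquad
\widetilde V(k)=\int_{\R^{1+n}}V(z)e^{-iz\cdot k}\,dz .
\]
For $k=(\tau,\xi)$ let $[k]=\bigl|\tau^2-|\xi|^2\bigr|^{1/2}$. We write $\xi^*=(|\xi|,\xi)$ and $\Sigma=\{|\tau|<|\xi|\}$. On pairs of nonzero vectors with different directions, $(\xi,\eta)\mapsto\xi^*-\eta^*$ is a submersion onto $\Sigma$.

Schatten norms are denoted by $\|\cdot\|_m$. They are lower semicontinuous under weak operator convergence. We have $|\Tr\gamma A|\le\|\gamma\|_{m'}\|A\|_m$, and for nonzero positive operators and $1<m<\infty$, equality forces $\gamma=cA^{m-1}$; see~\cite{Sim}.

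\emph{Kernels of operators always refer to the Fourier variables.} We say that $S'$ dominates $S$ if $|\hat f|\le\hat g$ implies $|\widehat{Sf}|\le\widehat{S'g}$. Domination passes to products. For Hilbert--Schmidt operators it means pointwise domination of kernels. So if $j\ge2$, all operators are Hilbert--Schmidt and each $S_i'$ dominates $S_i$, then
\begin{equation}\label{eq:dom}
|\Tr(S_1\cdots S_j)|\le\Tr(S_1'\cdots S_j').
\end{equation}

\medskip
The Penrose map $(t,x)\mapsto(T,X)\in(-\pi,\pi)\times\Sp^n$ is given by
\begin{equation}\label{eq:pen}
e^{iT}=\Omega\Bigl(\frac{1+|x|^2-t^2}2+it\Bigr),\qquad
X=\Omega\Bigl(\frac{1-|x|^2+t^2}2,\;x\Bigr),
\end{equation}
where $\Omega=2\bigl((1+|x|^2-t^2)^2+4t^2\bigr)^{-1/2}$ and $X=(X_0,\dots,X_n)$. We have $dT\,dX=\Omega^{n+1}dt\,dx$. Up to a null set, the image is a fundamental domain for
\[
M=(\R\times\Sp^n)\big/\bigl((T,X)\sim(T+\pi,-X)\bigr),
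\]
and so is any strip $(T_0,T_0+\pi)\times\Sp^n$.

We recall how waves transform; see~\cite{Neg,GN}. For the moment let $H$ denote $(\nu^2-\Delta_{\Sp^n})^{1/2}$. At $t=0$ one has $D(\Omega^\nu\psi)=\Omega^{\nu+1}H\psi$. The relation $D^{-1/2}f=\Omega^\nu H^{-1/2}\phi$ at $t=0$ defines a unitary map $f\mapsto\phi$ from $L^2(\R^n)$ onto $L^2(\Sp^n)$, and
\begin{equation}\label{eq:wave}
u_f(t,x)=\Omega^\nu U_f(T,X),\qquad U_f(T,\cdot)=e^{iTH}H^{-1/2}\phi .
\end{equation}
We identify $f$ with $\phi$. Since $D^{1/2}f=\Omega^{\nu+1}H^{1/2}\phi$,
\begin{equation}\label{eq:form}
\|H^{1/2}\phi\|^2=\frac12\int(1+|x|^2)|D^{1/2}f|^2\,dx
=\frac12\int\bigl(|h|^2+|\nabla h|^2\bigr)\,d\xi,\qquad h=|\xi|^{1/2}\hat f .
\end{equation}
These quantities are finite simultaneously, because no nonzero element of the Sobolev space of order $-1/2$ on $\Sp^n$ is supported at a point. Thus $H$ is the operator of the introduction.

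The last integral in~\eqref{eq:form} does not increase when $h$ is replaced by $|h|$. By the Beurling--Deny criterion~\cite[Theorem~XIII.50]{RS}, the trace class operator $e^{-\eps H}$, $\eps>0$, preserves positivity of Fourier transforms. In other words, it dominates itself.

An eigenfunction of $H$ satisfies $(1-\Delta)h=2(\ell+\nu)h/|\xi|$, so its Fourier transform is real analytic on $\R^n\setminus\{0\}$. The normalized ground state $e_0$ has $\hat e_0=c|\xi|^{-1/2}e^{-|\xi|}$ with $c>0$. Let $\rho_0=|u_{e_0}|^2$, and let $\Pi_\ell$ be the spectral projections of $H$. By~\eqref{eq:wave} and the addition theorem for spherical harmonics,
\begin{equation}\label{eq:shell}
\rho_{\Pi_\ell}=d_\ell\,\frac\nu{\ell+\nu}\,\rho_0 .
\end{equation}
Hence $\gamma_*=(\nu H^{-1})^{m-1}$ satisfies
\begin{equation}\label{eq:test}
\rho_{\gamma_*}=Z\rho_0,\qquad \|\gamma_*\|_{m'}=Z^{1/m'} .
\end{equation}

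Let $\mG$ be the group generated by the operators $e^{iTH}$ and the rotations in $SO(n+1)$. The products $U_f\ovl{U_g}$ are functions on $M$, and $\mG$ acts on them through isometries of $M$. Since $2\nu q=n+1$, it preserves $\|\rho_\gamma\|_{L^q}$.

For real $V\in L^{q'}(\R^{1+n})$ put $v=\Omega^{-2}V$, so that $\|v\|_{L^{q'}(M)}=\|V\|_{L^{q'}}$. By Strichartz's estimate,
\[
\ip{A(V)f,g}=\int_{\R^{1+n}}Vu_f\ovl{u_g}=\int_Mv\,U_f\ovl{U_g}
\]
defines a bounded self-adjoint operator, which is positive if $V\ge0$. Conjugating $A(V)$ by an element of $\mG$ amounts to moving $v$ by the corresponding isometry. Note that $A(\Omega^2)=\pi H^{-1}$.

\medskip
From Foschi~\cite[Sections~5 and~6]{Fos} we take the following facts about waves of the form $u_f$.
\begin{itemize}
\item[(F1)] For $n=2,3$ and $\|f\|=1$, one has $\||u_f|^2\|_{L^q}\le(2\pi)^{-1/q}$. Equality holds exactly when $f=e^{i\theta}ge_0$ with $\theta\in\R$ and $g\in\mL$.
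\item[(F2)] For $n=2$, the threefold convolution of $|\xi|^{-1}\delta(\tau-|\xi|)$ is bounded. By Cauchy--Schwarz, $f_1\otimes f_2\otimes f_3\mapsto u_{f_1}u_{f_2}u_{f_3}$ therefore extends to a bounded operator $Y:L^2(\R^6)\to L^2(\R^3)$.
\end{itemize}

\section{Products of two waves}

In this section and the next, $n\ge2$ is arbitrary. Let $N(\rho)=\||\Box|^{(3-n)/4}\rho\|_{L^2}$, with inner product $\ip{\cdot,\cdot}_N$. We have
\begin{equation}\label{eq:prod}
\widetilde{u_f\ovl{u_g}}(k)=2\pi\iint
\frac{\hat f(\xi)\ovl{\hat g(\eta)}}{|\xi|^{1/2}|\eta|^{1/2}}\,
\delta(k-\xi^*+\eta^*)\,d\xi\,d\eta .
\end{equation}
We parametrize pairs of frequencies by their sum $p=\xi^*+\eta^*$ and by $\omega\in\Sp^{n-1}$:
\[
\xi^*=\tfrac12[p]\,L_p(1,\omega),\qquad \eta^*=\tfrac12[p]\,L_p(1,-\omega),
\]
where $L_p$ is the boost taking $([p],0)$ to $p$. Lorentz invariance reduces the computation of the Jacobian to the case $p=(\tau,0)$, and gives
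\begin{equation}\label{eq:jac}
\frac{d\xi\,d\eta}{|\xi||\eta|}=2^{2-n}[p]^{n-3}\,dp\,d\omega .
\end{equation}
We identify $\Psi\in L^2(\R^{2n})$ with $|\xi|^{1/2}|\eta|^{1/2}\hat\Psi(\xi,\eta)$, regarded as a function of $(p,\omega)$. This is a unitary map onto $L^2$ of the measure~\eqref{eq:jac}. Define
\[
Q\Psi(p,\omega)=\frac1{2(2\pi)^{n-1}}\int_{\Sp^{n-1}}|\omega-\omega'|^{3-n}\,\Psi(p,\omega')\,d\omega' .
\]

\begin{lemma}\label{lem:fibre}
We have
\begin{equation}\label{eq:Q}
\ip{u_{f_1}\ovl{u_{f_2}},u_{f_3}\ovl{u_{f_4}}}_N=\ip{Q(f_1\otimes f_4),f_2\otimes f_3}.
\end{equation}
Moreover $N(u_f\ovl{u_g})\le C_n\|f\|\|g\|$ and $N(\rho_0)=C_n$.
\end{lemma}

\begin{proof}
Assume first that $\hat f_j\in C_c(\R^n\setminus\{0\})$. By~\eqref{eq:prod}, the left side of~\eqref{eq:Q} is
\[
(2\pi)^{1-n}\int\hat f_1(\xi_1)\hat f_4(\xi_4)\ovl{\hat f_2(\xi_2)\hat f_3(\xi_3)}\,
\frac{\delta(\xi_1^*+\xi_4^*-\xi_2^*-\xi_3^*)}{[\xi_1^*-\xi_2^*]^{n-3}}
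\prod_j\frac{d\xi_j}{|\xi_j|^{1/2}} .
\]
Use coordinates $(p,\omega)$ for $(\xi_1,\xi_4)$ and $(p',\omega')$ for $(\xi_2,\xi_3)$. The delta measure sets $p'=p$, and then $[\xi_1^*-\xi_2^*]=\frac12[p]\,|\omega-\omega'|$. The resulting power of $[p]$ cancels the one in a copy of~\eqref{eq:jac}, which proves~\eqref{eq:Q}.

Since $\int|\omega-\omega'|^{3-n}d\omega'=4\pi^\nu/\Gamma(\nu+1)$, Cauchy--Schwarz on each fibre gives $\|Q\|\le C_n^2$. The estimate follows, and so does~\eqref{eq:Q} for general data. Finally, $e_0\otimes e_0$ is constant on each fibre, so it is an eigenvector of $Q$ with eigenvalue $C_n^2$.
\end{proof}

\begin{lemma}\label{lem:inv}
For $g\in\mG$ and self-adjoint $\gamma$ of finite rank, $N(\rho_{g\gamma g^{-1}})=N(\rho_\gamma)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Q}, $N(\rho_\gamma)^2=\Tr\bigl((\gamma\otimes\gamma)Q\bigr)$. So it suffices to show that $Q$ commutes with $g\otimes g$. Let $\mathcal N_s$ be the space of those $\Psi$ which are orthogonal, on almost every fibre, to the polynomials in $\omega$ of degree at most $s$. By the Funk--Hecke formula, $Q$ is a scalar on $\mathcal N_0^\perp$ and on each $\mathcal N_{s-1}\ominus\mathcal N_s$. We therefore need only prove that each $\mathcal N_s$ is invariant.

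For $w=(a,b)\in\C\times\C^n$ near $w_0=(-1,0)$, let $\hat\varphi_w=|\xi|^{-1/2}e^{w\cdot\xi^*}$. Consider the holomorphic function $\ip{\varphi_w\otimes\varphi_{w'},\Psi}$. Its derivative $\partial_w^\alpha$ at $w'=w$ is the Laplace transform of
\[
p\mapsto2^{2-n}[p]^{n-3}\int(\xi^*)^\alpha\,\ovl{\Psi(p,\omega)}\,d\omega .
\]
Hence $\Psi\in\mathcal N_s$ if and only if this holomorphic function vanishes to order greater than $s$ along the diagonal $w'=w$, near $w_0$. The condition is unaffected by a holomorphic change of parameter, or by multiplying $\varphi_w$ by a nonvanishing holomorphic scalar.

By Lorentz invariance, homogeneity and analytic continuation,
\[
D^{-1/2}\varphi_w(x)=c\,(\beta+|x|^2-2ib\cdot x)^{-\nu},\qquad \beta=a^2-b\cdot b .
\]
On the sphere, $H^{-1/2}\varphi_w$ is thus a multiple of $(1+\sigma\cdot X)^{-\nu}$, where $\sigma=(\beta-1,-2ib)/(\beta+1)$. Write $\sigma=-2y/(1+y\cdot y)$. Then $w\mapsto y$ is biholomorphic from a neighbourhood of $w_0$ onto a small ball about $0$ in $\C^{n+1}$. Up to scalars, our family has become
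\[
(1-2y\cdot X+y\cdot y)^{-\nu}.
\]
This is the generating function of the zonal harmonics: its part of degree $\ell$ in $y$ is a spherical harmonic of degree $\ell$ in $X$. So a rotation $R$ acts on the family by $y\mapsto Ry$, and $e^{iTH}$ acts, up to the factor $e^{i\nu T}$, by $y\mapsto e^{iT}y$. Both maps preserve the order of vanishing along the diagonal.
\end{proof}

\begin{definition}
Let $\mX$ be the real Hilbert space of operators $A$ with kernel
\[
a(\xi,\eta)=\frac{F(\xi^*-\eta^*)}{(2\pi)^n|\xi|^{1/2}|\eta|^{1/2}},
\]
where the \emph{symbol} $F:\Sigma\to\C$ satisfies $F(-k)=\ovl{F(k)}$ and
\[
\|A\|_\mX^2=(2\pi)^{-n-1}\int_\Sigma|F(k)|^2[k]^{n-3}\,dk<\infty .
\]
We denote by $A^\sharp$ the element of $\mX$ with symbol $|F|$.
\end{definition}

By~\eqref{eq:prod} and Lemma~\ref{lem:fibre}, applied to $|\hat f|$ and $|\hat g|$, the integral defining $\ip{Af,g}$ converges absolutely and $\|A\|\le C_n\|A\|_\mX$. Clearly $A^\sharp$ dominates $A$ and has the same norm in $\mX$. For real $V\in C_c^\infty$, the operator $A(V)$ belongs to $\mX$ and has symbol $\widetilde V|_\Sigma$.

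For self-adjoint $\gamma$ of finite rank,
\begin{equation}\label{eq:dual}
\Tr\gamma A=(2\pi)^{-n-1}\int_\Sigma F\,\ovl{\widetilde{\rho_\gamma}}\,dk,\qquad
N(\rho_\gamma)=\sup_{\|A\|_\mX\le1}\Tr\gamma A .
\end{equation}
By the Riesz representation theorem, a bounded self-adjoint $A$ lies in the unit ball of $\mX$ if and only if $|\Tr\gamma A|\le N(\rho_\gamma)$ for all such $\gamma$. Lemma~\ref{lem:inv} now shows that \emph{$A\mapsto gAg^{-1}$ is an isometry of $\mX$ for every $g\in\mG$}.

\section{Symmetrization}

Let $\Lambda(A)=\ip{Ae_0,e_0}$. This functional is $\mG$-invariant, and its norm on $\mX$ is $N(\rho_0)=C_n$. Since $\hat e_0>0$,
\begin{equation}\label{eq:Lam}
\Lambda(A)\le\Lambda(A^\sharp),\quad\text{with equality only if }A=A^\sharp .
\end{equation}
Let $Jf(x)=\ovl{f(-x)}$. This is complex conjugation of $\hat f$, so every $A^\sharp$ commutes with $J$.

\begin{lemma}\label{lem:rigid}
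The operator $A_*=C_n\nu H^{-1}$ is a unit vector of $\mX$. If $A\in\mX$ and $RAR^{-1}$ commutes with $J$ for every $R\in SO(n+1)$, then $A\in\R A_*$.
\end{lemma}

\begin{proof}
Suppose first that $A\in\mX$ commutes with all rotations. By Schur's lemma $A=\sum a_\ell\Pi_\ell$. By~\eqref{eq:dual}, $\Tr\gamma A$ is a linear function of $\rho_\gamma$, so~\eqref{eq:shell} gives $a_\ell=a_0\nu/(\ell+\nu)$. Thus $A=\Lambda(A)\nu H^{-1}$. This applies to the unique unit vector of $\mX$ at which $\Lambda$ equals $C_n$, and proves the first claim.

On the sphere, $J\phi(X)=\ovl{\phi(X_0,-X_1,\dots,-X_n)}$. If $R$ is a rotation in a plane $(X_0,X_j)$, then $JR^{-1}J=R$. An operator $A$ as in the second claim commutes with $J$ and with $R^{-1}JR$, hence with their product $R^2$. These rotations generate $SO(n+1)$.
\end{proof}

\begin{proposition}\label{pro:sym}
Let $\Phi:\mX\to\R$ be a weakly sequentially continuous homogeneous polynomial of degree $j\ge1$. Assume that
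\[
\Phi(gAg^{-1})=\Phi(A),\qquad |\Phi(A)|\le\Phi(A^\sharp)
\]
for all $A\in\mX$ and $g\in\mG$. Then $\Phi(A)\le\Phi(A_*)\|A\|_\mX^j$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of points where $\Phi$ attains its maximum on the closed unit ball. It is nonempty and weakly compact, and it is stable under $\mG$ and under $\sharp$. Choose $A\in\mathcal S$ at which $\Lambda$ is largest.

For a rotation $R$, put $B=RAR^{-1}$. Then $B^\sharp\in\mathcal S$, so
\[
\Lambda(B^\sharp)\le\Lambda(A)=\Lambda(B).
\]
By~\eqref{eq:Lam}, $B=B^\sharp$, and $B$ commutes with $J$. Lemma~\ref{lem:rigid} gives $A=cA_*$ with $|c|\le1$. Also $A_*=A_*^\sharp$, by~\eqref{eq:Lam} and because $A_*$ maximizes $\Lambda$ on the unit ball. Hence $\Phi(A_*)\ge0$, and the maximum of $\Phi$ is $c^j\Phi(A_*)\le\Phi(A_*)$.
\end{proof}

Traces of powers of $A$ need not be weakly continuous, so we regularize them. Let $E=e^{-\eps H}$. Weak convergence in $\mX$ implies bounded convergence in the weak operator topology, and hence convergence of $EAE$ in trace norm. The operator $E$ commutes with $\mG$, and $EA^\sharp E$ dominates $EAE$. By~\eqref{eq:dom}, Proposition~\ref{pro:sym} applies to $\Tr(EAE)^m$. For every integer $m>n$ we obtain
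\begin{equation}\label{eq:reg}
\Tr(EAE)^m\le\Tr(EA_*E)^m\,\|A\|_\mX^m\le C_n^mZ\,\|A\|_\mX^m .
\end{equation}
If $m$ is even or $A\ge0$, the left side is $\|EAE\|_m^m$. Letting $\eps\to0$ gives
\begin{equation}\label{eq:sch}
\|A\|_m\le C_nZ^{1/m}\|A\|_\mX\qquad\text{if $m$ is even or $A\ge0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
For finite systems, combine~\eqref{eq:dual}, H\"older's inequality and~\eqref{eq:sch}. It follows that for infinite systems the series $\rho_\gamma$ converges in the norm $N$, with the same bound. Equality for $\gamma_*$ follows from~\eqref{eq:test} and $N(\rho_0)=C_n$.
\end{proof}

\section{Systems of waves in dimension $n=3$}\label{sec:3}

For $n=2,3$ we shall show that $A(V)\in\mX$ for every real $V\in L^{q'}$, with
\begin{equation}\label{eq:emb}
C_n\|A(V)\|_\mX\le(2\pi)^{-1/q}\|V\|_{L^{q'}} .
\end{equation}
Given this, for $V\ge0$ and $A=A(V)$ we have, by~\eqref{eq:sch},
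\begin{equation}\label{eq:chain}
\begin{split}
\int V\rho_\gamma=\Tr\gamma A&\le\|\gamma\|_{m'}\|A\|_m
\le C_nZ^{1/m}\|\gamma\|_{m'}\|A\|_\mX\\
&\le(2\pi)^{-1/q}Z^{1/m}\|\gamma\|_{m'}\|V\|_{L^{q'}} .
\end{split}
\end{equation}
This is an upper bound for $W(n,m)$. By~\eqref{eq:test} and (F1), it is attained at $\gamma_*$. So~\eqref{eq:emb} implies
\begin{equation}\label{eq:W}
W(n,m)=(2\pi)^{-1/q}Z(n,m)^{1/m}.
\end{equation}

Now let $n=3$. Then $q=q'=2$ and $C_3=(2\pi)^{-1/2}$, and~\eqref{eq:emb} follows from Plancherel's theorem. Since $\nu=1$ and $d_\ell=(\ell+1)^2$, we have $Z=\zeta(m-2)$. This proves Theorem~\ref{thm:const} for $n=3$.

\section{Systems of waves in dimension $n=2$}

Here $q=3$, $C_2^2=2/\pi$ and $|M|=4\pi^2$. Also
\[
Z=\sum_{\ell\ge0}(2\ell+1)^{1-m}=(1-2^{1-m})\zeta(m-1).
\]
In view of~\eqref{eq:W}, it remains to prove~\eqref{eq:emb}. Without the best constant, this is a convolution estimate for the light cone of the type studied by Oberlin~\cite{Obe}. We obtain the constant from a second use of Proposition~\ref{pro:sym}.

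For a function $v$ on $M$, let $v_{T,X}(s,c)$ be the mean of $v(T+s,\cdot)$ over the circle $\{X'\in\Sp^2:X\cdot X'=c\}$. Define
\[
Pv(T,X)=\frac1\pi\int_0^\pi v_{T,X}(s,\cos s)\,ds .
\]
The operator $P$ preserves positivity and constants, and is a contraction on $L^2(M)$.

\begin{lemma}\label{lem:P}
If $v\in L^2(M)$ is real and $V=\Omega^2v$, then $A(V)\in\mX$ and
\[
C_2^2\|A(V)\|_\mX^2=\int_Mv\,Pv .
\]
\end{lemma}

\begin{proof}
Take first $V\in C_c^\infty(\R^3)$. Substituting $\tau=-\omega\cdot\xi$ with $\omega\in\Sp^1$, and using Plancherel's theorem, we find
\begin{align*}
\|A(V)\|_\mX^2&=\frac1{2(2\pi)^3}\iint|\widetilde V(-\omega\cdot\xi,\xi)|^2\,d\xi\,d\omega
=\frac1{4\pi}\iint\Bigl(\int V(t,x+t\omega)\,dt\Bigr)^2dx\,d\omega\\
&=\frac1{2\pi}\iint V(z)V(z')\,\delta\bigl(|x-x'|^2-(t-t')^2\bigr)\,dz\,dz' .
\end{align*}
By~\eqref{eq:pen},
\[
|x-x'|^2-(t-t')^2=\frac{2\bigl(\cos(T-T')-X\cdot X'\bigr)}{\Omega(z)\Omega(z')} .
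\]
The last integral therefore equals
\[
\frac1{4\pi}\iint_{M\times M}v(T,X)v(T',X')\,\delta\bigl(\cos(T-T')-X\cdot X'\bigr)
=\frac\pi2\int_Mv\,Pv .
\]
The functions $v$ just considered are dense in $L^2(M)$. Along an approximating sequence, $A(V)$ is Cauchy in $\mX$ and converges in operator norm. This gives the general case.
\end{proof}

\begin{lemma}\label{lem:cube}
If $v\ge0$ is continuous on $M$, then
\[
\|Pv\|_{L^3(M)}\le(2\pi)^{-1/3}C_2\|A(V)\|_\mX .
\]
\end{lemma}

\begin{proof}
Let $\Phi(A)=\int_{\R^3}\rho_{EAE}^3$. This cubic polynomial is $\mG$-invariant. It is weakly sequentially continuous because $\|\rho_\gamma\|_{L^3}\le\|\gamma\|_1$, by (F1). With $Y$ as in (F2) and $S=(E^{1/2})^{\otimes3}$,
\[
\Phi(A)=\Tr\bigl((EAE)^{\otimes3}\,Y^*Y\bigr)=\Tr\bigl((E^{1/2}AE^{1/2})^{\otimes3}\;SY^*YS\bigr).
\]
Both factors in the last trace are Hilbert--Schmidt. The second has a nonnegative kernel, since $S$, $Y$ and $Y^*$ preserve positivity of Fourier transforms. Hence $|\Phi(A)|\le\Phi(A^\sharp)$, and Proposition~\ref{pro:sym} yields
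\begin{equation}\label{eq:cube}
\Phi(A(V))\le\Phi(A_*)\|A(V)\|_\mX^3 .
\end{equation}

It remains to let $\eps\to0$. By the generating function of the Legendre polynomials $\mathrm P_\ell$, the operator $e^{isH}EH^{-1}$ is given on the sphere by integration against
\[
K_\eps(s,c)=\frac1{2\pi}\sum_{\ell\ge0}e^{(is-\eps)(\ell+1/2)}\mathrm P_\ell(c),\qquad
|K_\eps(s,c)|^2=\frac1{8\pi^2|\cos(s+i\eps)-c|},
\]
where $c=X\cdot X'$. So, by~\eqref{eq:wave},
\begin{align*}
\Omega^{-1}\rho_{EA(V)E}(T,X)
&=\int_M|K_\eps(T'-T,X\cdot X')|^2\,v(T',X')\,dT'\,dX'\\
&=\frac1{4\pi}\int_0^\pi\!\!\int_{-1}^1\frac{v_{T,X}(s,c)}{|\cos(s+i\eps)-c|}\,dc\,ds .
\end{align*}
Recall that $\cos(s+i\eps)=\cos s\cosh\eps-i\sin s\sinh\eps$. For $0<s<\pi$, the inner integral divided by $\log(1/\eps)$ tends to $2v_{T,X}(s,\cos s)$. For $\eps<1/2$ this quotient is bounded by a constant times $1+|\log\sin s|$. Hence
\[
\frac{\Omega^{-1}\rho_{EA(V)E}}{\log(1/\eps)}\longrightarrow\frac12Pv
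\]
pointwise and boundedly on $M$. The operator $A_*$ corresponds to the constant function $v=C_2/(2\pi)$. Dividing~\eqref{eq:cube} by $\log^3(1/\eps)$ and passing to the limit, we get
\[
\int_M(Pv)^3\le4\pi^2\Bigl(\frac{C_2}{2\pi}\Bigr)^3\|A(V)\|_\mX^3 .\qedhere
\]
\end{proof}

For continuous $v\ge0$, the two lemmas and H\"older's inequality give
\[
C_2^2\|A(V)\|_\mX^2\le\|v\|_{L^{3/2}}\|Pv\|_{L^3}\le(2\pi)^{-1/3}\|V\|_{L^{3/2}}\,C_2\|A(V)\|_\mX .
\]
This is~\eqref{eq:emb}. It extends to continuous real $v$ because $\int v\,Pv\le\int|v|\,P|v|$, and then to $L^{3/2}$ by density. The proof of Theorem~\ref{thm:const} is complete.

\section{The class of maximizers}

Throughout this section $n\in\{2,3\}$ and $m\ge n+1$ is an integer. For $A\in\mX$ with kernel $a$, let
\[
I(A)=\int a(\xi_1,\xi_2)\,a(\xi_2,\xi_3)\cdots a(\xi_m,\xi_1)\,d\xi_1\cdots d\xi_m .
\]

\begin{lemma}\label{lem:I}
We have $|I(A)|\le I(A^\sharp)\le C_n^mZ\|A\|_\mX^m$. If $V\in L^{q'}$ is real, then $I(A(V))=\Tr A(V)^m$.
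\end{lemma}

\begin{proof}
Let $B_r$ have kernel $\min(|a|,r)$ on $\{|\xi|,|\eta|\le r\}$ and $0$ elsewhere. It is Hilbert--Schmidt and dominated by $A^\sharp$. By~\eqref{eq:dom} and~\eqref{eq:reg},
\[
\Tr B_r^m=\lim_{\eps\to0}\Tr(EB_rE)^m\le C_n^mZ\|A\|_\mX^m .
\]
Monotone convergence as $r\to\infty$ proves the first claim. In particular $I$ is a continuous polynomial on $\mX$.

Splitting $V$ into its positive and negative parts, we see from~\eqref{eq:sch} and~\eqref{eq:emb} that $\|A(V)\|_m\le C\|V\|_{L^{q'}}$. So both sides of the second claim are continuous in $V$, and we may take $V\in C_c^\infty$. Then the symbol is bounded. The compressions of $A(V)$ to $\{|\xi|\le r\}$ are thus Hilbert--Schmidt, and they converge to $A(V)$ in $\|\cdot\|_m$. We conclude by dominated convergence.
\end{proof}

Call a subspace of $L^2(\R^n)$ \emph{generic} if each of its nonzero elements has a Fourier transform which is nonzero almost everywhere.

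\begin{lemma}\label{lem:gen}
If $\mathcal E$ has finite dimension, then $e^{iTH}\mathcal E$ is generic for almost every $T$.
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_r$ be a basis of $\mathcal E$, and put
\[
S_T(\xi_1,\dots,\xi_r)=\det\bigl((e^{iTH}\psi_i)^{\wedge}(\xi_j)\bigr)_{i,j}.
\]
The spectral decomposition of $H$ gives an orthogonal expansion
\[
S_T=e^{ir\nu T}\sum_{l\ge0}e^{ilT}s_l\qquad\text{in }L^2(\R^{nr}).
\]
Each $s_l$ is a finite sum of products of Fourier transforms of eigenfunctions. It is therefore real analytic on the connected set $(\R^n\setminus\{0\})^r$, and some $s_l$ is not identically zero.

So for almost every $(\xi_1,\dots,\xi_r)$, the sum is a nonzero function of $T$ in the Hardy space of the circle. Such a function vanishes only on a null set. By Fubini's theorem, $S_T\ne0$ almost everywhere for almost every $T$. If the Fourier transform of a nonzero element of $e^{iTH}\mathcal E$ vanished on a set $O$ of positive measure, then $S_T$ would vanish on $O^r$.
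\end{proof}

\begin{lemma}\label{lem:phase}
Let $0\le V\in L^{q'}$ be nonzero, and suppose that $A=A(V)$ gives equality in~\eqref{eq:sch}. Assume that the top eigenspace of $A$ is generic. Then $A=g_0A^\sharp g_0^{-1}$ for a space-time translation $g_0\in\mL$.
\end{lemma}

\begin{proof}
Normalize $\|A\|_\mX=1$, and let $F$ and $a$ be the symbol and the kernel of $A$. By Lemma~\ref{lem:I},
\begin{equation}\label{eq:II}
I(A)=I(A^\sharp)=C_n^mZ .
\end{equation}

We first show that $O=\{a=0\}$ is a null set. Let $b_j\ge0$ be the kernel of $(A^\sharp)^j$. Choose $A'\in\mX$ with a nonnegative symbol which is positive exactly where $F=0$, and let $a'$ be its kernel. Since $A'\perp A^\sharp$ in $\mX$, for $s>0$ we have
\[
C_n^mZ+ms\iint b_{m-1}\,a'\le I(A^\sharp+sA')\le C_n^mZ\bigl(1+O(s^2)\bigr).
\]
Hence $b_{m-1}=0$ almost everywhere on $O$. Suppose that $b_j$ vanishes almost everywhere on $O$. Comparing
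\[
b_{j+m-2}(\xi,\eta)=\int b_j(\xi,\xi')\,b_{m-2}(\xi',\eta)\,d\xi'
\]
with the same formula for $j=1$, we see that $b_{j+m-2}$ vanishes almost everywhere on $\{b_{m-1}=0\}$, and so on $O$. By induction, the kernel of $A^j$ vanishes on $O$ for arbitrarily large $j$.

Since $A\ge0$ and $\|A\|_m<\infty$, the operators $A^j/\|A\|^j$ converge in Hilbert--Schmidt norm to the projection onto the top eigenspace. Its kernel $\sum_i\hat\psi_i(\xi)\ovl{\hat\psi_i(\eta)}$ therefore vanishes on $O$. By genericity this kernel is nonzero almost everywhere. So $O$ is null.

Now $\theta=a/|a|$ is defined almost everywhere, and~\eqref{eq:II} gives
\[
\theta(\xi_1,\xi_2)\,\theta(\xi_2,\xi_3)\cdots\theta(\xi_m,\xi_1)=1\quad\text{almost everywhere.}
\]
Fixing suitable $\xi_3,\dots,\xi_m$, we find $\theta(\xi,\eta)=h(\xi)h_1(\eta)$ with $|h|=|h_1|=1$. As $\theta(\xi,\eta)\theta(\eta,\xi)=1$, the product $hh_1$ is a constant, equal to $1$ or $-1$. The value $-1$ would give $\ip{Af,f}<0$ for $\hat f=h\hat e_0$. Thus $\Theta=F/|F|$ satisfies
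\begin{equation}\label{eq:fe}
h(\xi)\ovl{h(\eta)}=\Theta\bigl(|\xi|-|\eta|,\xi-\eta\bigr)\quad\text{for almost all }\xi,\eta .
\end{equation}
By Proposition~\ref{pro:fe} below, $\Theta(k)=e^{iz_0\cdot k}$. We take for $g_0$ the Fourier multiplier $e^{iz_0\cdot\xi^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The operators in the statement are maximizers, by Theorem~\ref{thm:const} and invariance. Conversely, let $\gamma$ be a maximizer, and put $V=\rho_\gamma^{q-1}$ and $A=A(V)$. Every step of~\eqref{eq:chain} is then an equality. So $\gamma=cA^{m-1}$, and $A$ gives equality in~\eqref{eq:sch}.

We begin by centring $A$. If $g\in\mL$ corresponds to the affine map $z\mapsto Lz+z_0$, where $L$ now includes the dilation, then
\[
\ip{Age_0,ge_0}=|\det L|^{1/q}\int V(z)\,\rho_0(Lz+z_0)\,dz .
\]
This is a positive continuous function of $(L,z_0)$. We claim that it tends to zero outside compact subsets of the affine group. By density, it suffices to check this when $V$ and $\rho_0$ are replaced by bounded functions of compact support. The expression is then at most $C\prod_i\min(s_i^{1/q},s_i^{-1/q'})$, where the $s_i$ are the singular values of $L$. It also vanishes when $L$ is bounded and $z_0$ is large. This proves the claim.

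Our affine maps form a closed subgroup, so the maximum over $\mL$ is attained. After conjugating $\gamma$ by an element of $\mL$, we may assume that it is attained at the identity. By (F1), this means that
\begin{equation}\label{eq:centre}
\ip{Af,f}\le\Lambda(A)\quad\text{whenever }\|f\|=1\text{ and }\||u_f|^2\|_{L^q}=(2\pi)^{-1/q}.
\end{equation}
The set of such $f$ is invariant under both $\mL$ and $\mG$.

Fix a rotation $R$, and let $g=e^{iTH}R$ and $B=gAg^{-1}$. By Lemma~\ref{lem:gen}, for almost every $T$ we can apply Lemma~\ref{lem:phase} to $B$. So $B=g_0B^\sharp g_0^{-1}$ for a translation $g_0$. Taking $f=g^{-1}g_0e_0$ in~\eqref{eq:centre}, we obtain
\[
\Lambda(B^\sharp)=\ip{Af,f}\le\Lambda(A)=\Lambda(B).
\]
By~\eqref{eq:Lam}, $B=B^\sharp$, and $B$ commutes with $J$. Letting $T\to0$ through such values shows that $RAR^{-1}$ commutes with $J$. By Lemma~\ref{lem:rigid}, $A$ is a positive multiple of $H^{-1}$. Hence $\gamma$ is a positive multiple of $H^{1-m}$.
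\end{proof}

\section{The functional equation}

Equation~\eqref{eq:fe} is the analogue, for differences of frequencies, of the equations solved in~\cite[Section~7]{Fos}. As there, we obtain regularity by integration.

\begin{proposition}\label{pro:fe}
Let $n\ge2$, and let $h:\R^n\to\C$ and $\Theta:\Sigma\to\C$ be measurable functions of modulus one which satisfy~\eqref{eq:fe}. Then there is $z_0\in\R^{1+n}$ such that $\Theta(k)=e^{iz_0\cdot k}$ almost everywhere.
\end{proposition}

\begin{proof}
Consider the map
\[
(\xi_1,\xi_2,\xi_3)\mapsto(k_1,k_2)=(\xi_1^*-\xi_2^*,\ \xi_2^*-\xi_3^*)
\]
on triples with distinct directions $\omega_j=\xi_j/|\xi_j|$. A covector $(\alpha,\beta)$ annihilates the range of its differential only if $\alpha$, $\beta-\alpha$ and $\beta$ are multiples of $(1,-\omega_1)$, $(1,-\omega_2)$ and $(1,-\omega_3)$, respectively. These three vectors are linearly independent, because three distinct points of a sphere are not collinear. So $\alpha=\beta=0$, and the map is a submersion.

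Every point of $\Sigma$ occurs as $k_1$. By~\eqref{eq:fe}, it therefore lies in a ball $B_1\subset\Sigma$ for which there is a ball $B_2\subset\Sigma$ with $B_1+B_2\subset\Sigma$ and
\begin{equation}\label{eq:cauchy}
\Theta(k_1)\Theta(k_2)=\Theta(k_1+k_2)\quad\text{almost everywhere on }B_1\times B_2 .
\end{equation}
Choose $\chi\in C_c^\infty(B_2)$ with $\int\Theta\chi\ne0$, and integrate~\eqref{eq:cauchy} against $\chi(k_2)$. This shows that $\Theta$ agrees almost everywhere on $B_1$ with a smooth function. We may thus take $\Theta$ smooth on $\Sigma$, and then~\eqref{eq:cauchy} holds on all of $B_1\times B_2$.

Differentiating in each variable gives
\[
\frac{\nabla\Theta}\Theta(k_1)=\frac{\nabla\Theta}\Theta(k_1+k_2)=\frac{\nabla\Theta}\Theta(k_2).
\]
So $\nabla\Theta/\Theta$ is locally constant, and hence constant, since $\Sigma$ is connected. As $|\Theta|=1$, we get $\Theta(k)=ce^{iz_0\cdot k}$ with $z_0$ real. Finally, \eqref{eq:cauchy} forces $c=1$.
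\end{proof}

\end{document}
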